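\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{lem}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{remarks}{Remarks}
\newcommand{\R}{\mathbf R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}

\title[Components of real hypersurfaces]{Growth of the number of components of real algebraic hypersurfaces in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Harnack \cite{Harnack} found how many connected components a real plane curve of a given degree can have. The same question for hypersurfaces belongs to the first part of Hilbert's 16th problem. Denote by $H(n,d)$ the largest number of components of the real part of a nonsingular hypersurface of degree $d$ in $P^n$. A companion quantity is the largest number $M(n,d)$ of nondegenerate local minima of a real polynomial of degree at most $d$ in $n$ variables.

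B\'ezout's theorem gives $M(n,d)\le(d-1)^n$. Bihan \cite{Bihan2} proved that the limit
$$
\zeta_n=\lim_{d\to\infty}H(n,d)/d^n
$$
exists, and the Smith--Thom inequality \cite{Thom} gives $\zeta_n\le\frac12$ for $n\ge2$. In low dimensions one has (see \cite{Harnack,Bihan1,Brugalle})
$$
\begin{array}{r|ccc}
n&1&2&3\\ \hline
\zeta_n&\quad1\quad&\quad1/2\quad&3/8\le\zeta_3\le5/12
\end{array}
$$
For critical points of prescribed index in low dimensions, see \cite{Shustin,IS}.

When the dimension grows, the lower and upper bounds differ by an exponential factor. Let $q$ be a polynomial of degree $d/2$ with real simple roots. Then $q(x_1)^2+\dots+q(x_n)^2$ has $(d/2)^n$ minima, and a level set slightly above zero has as many components. Bihan \cite{Bihan2} obtained recursive estimates by perturbing doubled hypersurfaces; the resulting closed formula is $\zeta_n\ge2^{1-n}$. Primitive patchworking yields asymptotically at most $d^n/n!$ components \cite{IV}. For other Betti numbers, see \cite{Arnal}.

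In this paper we raise the base of the exponential from $d/2$ to $7d/8$, both for components and for minima. To our knowledge, this improves the published lower bounds by a factor exponential in $n$. We do not determine the exact base: whether it can be brought arbitrarily close to $d$ remains open.

Two of our tools are known: Viro's gluing method \cite{Viro}, and the doubling of hypersurfaces combined with gluing, which is due to Bihan \cite{Bihan1,Bihan2}. We apply them to minima under constraints. They reduce the question to products of problems in one or two variables, and in each such factor one half of the critical points are not minima. The new step is Lemma~\ref{seven}. We couple several factors by monomials of bounded degree, so that a critical point in one factor decides in which quadrant the critical points of another factor lie. The signs of the coordinates in that quadrant then turn the first point into a minimum.

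{\bf Notation.} All polynomials are real, and $\deg_iF$ is the degree of $F$ in $x_i$. Polynomials of bounded degree are called close if their coefficients are close. Given a finite set $A\subset\R$, a sufficiently large multiple $g$ of $(x-1)\cdots(x-k)$ takes each value from $A$ at $k$ distinct real points, all of them noncritical. We call $x_i\mapsto g(x_i)$ a {\it $k$-fold substitution}. The set $A$ is always understood to contain the coordinates of the points being counted, so that the substitution multiplies their number by $k$.

\section{Components and local minima}

\subsection{The lower bound}
Our main result is the following.

\begin{proposition}\label{main}
There are $n_1$ and $d_1$ such that, for all $n\ge n_1$ and $d\ge d_1$,
$$
H(n,d)\ge(7d/8)^n\qquad\text{and}\qquad M(n,d)\ge(7d/8)^n .
$$
In particular, $\zeta_n\ge(7/8)^n$ for $n\ge n_1$.
\end{proposition}

It is enough to find one polynomial with many minima. This is done in Section~2, where we prove the next statement.

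\begin{proposition}\label{one}
There are $m,d_0\ge1$ such that $M(m,d_0)>(7d_0/8)^m$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{main}]
Let $f$ be a polynomial of degree at most $d_0$ in $m$ variables with $M=(\theta d_0)^m$ nondegenerate minima, where $\theta>7/8$. Necessarily $d_0\ge2$. Write $n=qm+s$ with $0\le s<m$, and consider
$$
f(x^{(1)})+\dots+f(x^{(q)})+y_1^2+\dots+y_s^2,\qquad x^{(j)}\in\R^m .
$$
This polynomial has $M^q$ nondegenerate minima. The value at such a point depends only on how many times each minimum of $f$ occurs among the $x^{(j)}$. So there are at most $(q+1)^M$ values, and one of them, say $v$, is taken at no fewer than $M^q/(q+1)^M$ minima.

Make an $\lfloor d/d_0\rfloor$-fold substitution in each variable. We get a polynomial $F$ of degree at most $d$ having at least
$$
\frac{\lfloor d/d_0\rfloor^nM^q}{(q+1)^M}\ \ge\ \frac{\big(\theta(d-d_0)\big)^n}{M(n+1)^M}
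$$
nondegenerate minima with value $v$. Fix $\theta'\in(7/8,\theta)$ and choose $d_1$ so that $\theta(d-d_0)\ge\theta'd$ for $d\ge d_1$. Then the right hand side exceeds $(7d/8)^n$ for all $n$ greater than a bound independent of $d$.

For small $\eps>0$ the level set $F=v+\eps$ has a smooth spherical component around each of these minima. These components persist under a small generic perturbation among polynomials of degree $d$, and such a perturbation defines a nonsingular projective hypersurface of degree $d$.
\end{proof}

\subsection{Gluing}
We need Viro's method only for boxes, but for several polynomials at once (compare \cite{Sturmfels,Shustin}). As in \cite[proof of Proposition 1]{OK}, we leave gaps between the Newton polytopes of the pieces, so that the pieces can be chosen independently.

Give each variable $x_i$ a finite set of {\it zones} $\{1,\dots,q_i\}$. A {\it cell} is a choice $c=(c_1,\dots,c_n)$ of one zone for each variable. Let $d_{ij}(\alpha)\ge0$ be integers, where $0\le j\le r$ and $\alpha$ is a zone of $x_i$. Put
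$$
m_{ij}(\alpha)=\sum_{\beta<\alpha}\big(d_{ij}(\beta)+1\big),\qquad
J_{ij}(\alpha)=\big[m_{ij}(\alpha),\ m_{ij}(\alpha)+d_{ij}(\alpha)\big].
$$

\begin{lem}\label{glue}
For each cell $c$, let $F_0^c,\dots,F_r^c$ be polynomials with $\deg_iF_j^c\le d_{ij}(c_i)$. Let $K\subset\R^n$ be a ball. Then there are polynomials $F_0,\dots,F_r$ and affine automorphisms $A_c$ of $\R^n$ such that:
\begin{itemize}
\item[(a)] the sets $A_c(K)$ are pairwise disjoint;
\item[(b)] for all $j$ and $c$, a positive multiple of $F_j\circ A_c$ is as close to $F_j^c$ as we wish;
\item[(c)] the exponents of $F_j$ lie in the union of the boxes $\prod_iJ_{ij}(c_i)$ over the cells with $F^c_j\ne0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mathbf 1=(1,\dots,1)$ and
$$
\widetilde F_j^c(x)=F_j^c\big((x-\mathbf 1)/\eta\big)\prod_ix_i^{m_{ij}(c_i)} .
$$
Then $\widetilde F_j^c(\mathbf 1+\eta x)\to F_j^c(x)$ as $\eta\to0$. Fix a small $\eta>0$.

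Choose functions $\nu_{ij}$ on the integer points of $\bigcup_\alpha J_{ij}(\alpha)$ as follows. The increment $\nu_{ij}(a+1)-\nu_{ij}(a)$ is $2\alpha$ if $a,a+1\in J_{ij}(\alpha)$, and it is $2\alpha+1$ if $a\in J_{ij}(\alpha)$ and $a+1\in J_{ij}(\alpha+1)$. Thus $\nu_{ij}(a)-2\alpha a$ attains its minimum exactly on $J_{ij}(\alpha)$.

Obtain $F_j$ from $\sum_c\widetilde F_j^c$ by multiplying each monomial $x^a$ by $\tau^{\sum_i\nu_{ij}(a_i)}$. After the change $x_i\mapsto\tau^{-2c_i}x_i$ and division by a power of $\tau$, the polynomial $F_j$ tends to $\widetilde F_j^c$ as $\tau\to+0$. It remains to set $A_c(x)_i=\tau^{-2c_i}(1+\eta x_i)$ with $\tau$ small.
\end{proof}

\section{Minima under constraints}

\subsection{Patterns and their densities}
A {\it system} consists of a polynomial $\Phi$, the {\it potential}, and polynomials $F_1,\dots,F_r$, the {\it constraints}. Each constraint is either of type $E$ (the equation $F_j=0$) or of type $I$ (the inequality $F_j\ge0$).

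\begin{defn}
A point $p$ is a {\it strong minimum} of the system if
\begin{itemize}
\item[(i)] all the $F_j$ vanish at $p$ and have independent differentials there;
\item[(ii)] $p$ is a nondegenerate local minimum of $\Phi$ on $\{F_1=\dots=F_r=0\}$;
\item[(iii)] in the relation $d\Phi=\sum\mu_j\,dF_j$ at $p$, all the multipliers $\mu_j$ are nonzero, and those of the constraints of type $I$ are positive.
\end{itemize}
\end{defn}

A strong minimum gives a nondegenerate solution of the Lagrange equations, so it persists under small perturbations of the system. The notion is invariant under local changes of coordinates. One may also multiply a constraint by a function which is positive at $p$ (nonzero, for type $E$), and compose $\Phi$ with a function having positive derivative.

A {\it pattern} $P$ is a list of $r$ symbols, the $j$-th of which is $E_{k_j}$ or $I_{k_j}$ with $k_j\ge1$. We write patterns as commutative products, and put $|P|=\sum k_j$ and $P!=\prod k_j!$. Divide $n=|P|$ variables into blocks $S_1,\dots,S_r$ of sizes $k_1,\dots,k_r$. An {\it $(N,\delta)$-system} of pattern $P$ is a system with $r$ constraints of the indicated types such that
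$$
\deg_iF_j\le N\ \ (i\in S_j),\qquad \deg_iF_j\le\delta N\ \ (i\notin S_j),\qquad \deg_i\Phi\le\delta N\ \ (\text{all }i).
$$

\begin{defn}
The {\it density} $w(P)$ is the supremum of the numbers $w\in[0,1]$ with the following property: for every $\delta>0$ there are an integer $N\ge1$ and an $(N,\delta)$-system of pattern $P$ with at least $w\,P!\,N^{|P|}$ strong minima.
\end{defn}

\begin{lem}\label{scale}
Let $0<a_1,\dots,a_r\le1$ and $\delta>0$. For every sufficiently large $N$ there is an $(N,\delta)$-system of pattern $P$ with $\deg_iF_j\le a_jN$ for $i\in S_j$ which has at least
$$
\big(w(P)-\delta\big)\,P!\prod_j(a_jN)^{k_j}
$$
strong minima. Moreover,
$$
w(PQ)\ge w(P)w(Q),\qquad w(E_1)=1,\qquad w(I_1)\ge\tfrac12 .
$$
\end{lem}

\begin{proof}
Take an $(N_0,\delta)$-system with at least $(w(P)-\delta/2)P!N_0^{|P|}$ strong minima, and make an $\lfloor a_jN/N_0\rfloor$-fold substitution in each variable of $S_j$. This proves the first assertion.

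For $PQ$, take systems of patterns $P$ and $Q$ with the same $N$ in disjoint sets of variables, and add their potentials. For $E_1$ and $I_1$, take $\Phi=x$ and $F_1=(x-1)\cdots(x-N)$.
\end{proof}

Densities are related to ordinary minima as follows. Put
$$
W(n,r)=\sum_{\substack{k_1+\dots+k_r=n\\ k_j\ge1}}w(E_{k_1}\cdots E_{k_r}).
$$

\begin{lem}\label{free}
$\sup_d M(n,d)/d^n\ge2^{-n}W(n,r)$.
\end{lem}

\begin{proof}
{\it Gluing the equations.} Give each variable $r$ zones. A cell is then a map $c:\{1,\dots,n\}\to\{1,\dots,r\}$. If $c$ is onto, place in it an $(N,\delta)$-system of $r$ equations with blocks $S_j=c^{-1}(j)$, provided by Lemma~\ref{scale} with all $a_j=1$. Place zero polynomials in the other cells.

In every variable, the $j$-th constraint has degree at most $N$ in the $j$-th zone and at most $\delta N$ in the other zones. There are $n!/\prod k_j!$ cells with block sizes $k_1,\dots,k_r$. Hence Lemma~\ref{glue} gives a system $(\Phi;F_1,\dots,F_r)$ with all partial degrees at most $N+r\delta N+r$ and with at least
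$$
R=\big(W(n,r)-O(\delta)\big)\,n!\,N^n
$$
strong minima. The implied constant depends only on $n$ and $r$.

{\it Removing the constraints.} Let $f=\sum F_j^2+\eps\Phi$. Near a strong minimum choose local coordinates $(F_1,\dots,F_r,\xi)$ centered at it, and put $F_j=\eps v_j$. The critical points of $f$ are given by
$$
2v_j+\Phi_{F_j}(\eps v,\xi)=0,\qquad \Phi_\xi(\eps v,\xi)=0.
$$
At $\eps=0$ these equations have a nondegenerate solution with $\xi=0$, and it extends to small $\eps>0$. In the coordinates $(F,\xi)$, the Hessian of $f$ at this solution has diagonal blocks $2\,\mathrm{Id}+O(\eps)$ and $\eps(\Phi_{\xi\xi}(0)+o(1))$, and off-diagonal block $O(\eps)$. It is therefore positive definite. So $f$ has at least $R$ nondegenerate minima, and its partial degrees are at most $D=\lfloor2(N+r\delta N+r)\rfloor$.

{\it Passing to the total degree.} Apply Lemma~\ref{glue} to a single polynomial, with $L$ zones of degree $D$ for each variable. Place $f$ in the $\binom Ln$ cells with $\sum c_i\le L$, and zero in the others. By (c), the result has total degree at most $L(D+1)$. Thus
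$$
M\big(n,L(D+1)\big)\ge\binom LnR .
$$
Divide by $(L(D+1))^n$, and let $L\to\infty$, then $N\to\infty$, then $\delta\to0$.
\end{proof}

\subsection{Doubling a constraint}
The next lemma adapts the recursion of \cite{Bihan1,Bihan2} to strong minima.

\begin{lem}\label{double}
For any pattern $Q$, possibly empty, and any $k\ge2$,
\begin{align}
w(QE_k)&\ge\sum_{j=1}^{k-1}2^{-j}w(QE_jI_{k-j})+2^{1-k}w(QE_k),\label{E}\\
w(QI_k)&\ge\sum_{j=1}^{k-1}2^{-j}w(QE_jI_{k-j})+2^{-k}w(QE_k).\label{I}
\end{align}
In particular, $w(QE_2)\ge w(QE_1I_1)$.
\end{lem}

\begin{proof}
Let $S$ be the last block, $|S|=k$. Its constraint will have the form
$$
F=\eps Z-Y^2 .
$$

{\it Construction of $Y$ and $Z$.} Give two zones to each variable of $S$ and one zone to every other variable. A cell is described by the set $U\subset S$ of variables lying in their first zone. Put $j=|U|$, and fill the cells by means of Lemma~\ref{scale}.

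If $0<j<k$, take an $(N,\delta)$-system of pattern $QE_jI_{k-j}$ whose last two constraints are $Y=0$, with block $U$ and scale $a=\frac12$, and $Z\ge0$, with block $S\setminus U$. If $j=k$, take a system of pattern $QE_k$ whose last constraint is $Y=0$, with scale $\frac12$, and put $Z=1$. All the other scales are $1$. If $j=0$, take zero polynomials.

Glue the potentials, the constraints belonging to $Q$, and the polynomials $Y$, $Z$ by Lemma~\ref{glue}. For $i\in S$ we get
$$
\deg_iY\le N/2+\delta N+1,\qquad \deg_iZ\le N+\delta N+1,
$$
while the other polynomials have degree at most $2\delta N+1$ in $x_i$. The degree bounds in the variables outside $S$ are unchanged. So, for large $N$, replacing $Y$ and $Z$ by $F$ gives an $(N',3\delta)$-system with $N'=\lfloor(1+3\delta)N\rfloor$.

We count its strong minima for small $\eps>0$. We work locally on the manifold where the constraints of $Q$ vanish.

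{\it Cells with $0<j<k$.} Let $p$ be a strong minimum with last constraints $Y=0$, $Z\ge0$. Take local coordinates $(Y,Z,\xi)$ centered at $p$. At $p$ we have $\Phi_Z>0$ and $\Phi_\xi=0$, and $\Phi_{\xi\xi}$ is positive definite. Parametrize $F=0$ by $Y=\eps v$, $Z=\eps v^2$. The critical points of $g(v,\xi)=\Phi(\eps v,\eps v^2,\xi)$ satisfy
$$
\Phi_Y+2v\Phi_Z=0,\qquad\Phi_\xi=0 .
$$
At $\eps=0$ there is a nondegenerate solution with $\xi=0$. It extends to small $\eps$, and the corresponding point tends to $p$. At this point
$$
g_{vv}=2\eps\Phi_Z+O(\eps^2),\qquad g_{v\xi}=O(\eps),\qquad g_{\xi\xi}=\Phi_{\xi\xi}(p)+o(1),
$$
so it is a nondegenerate minimum. The multiplier of $F$ is $\Phi_Z/\eps>0$. The multipliers of the other constraints tend to their values at $p$, because the differentials of these constraints together with $dY$ and $dZ$ are independent. We obtain a strong minimum whichever type is assigned to $F$.

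Put $n=|Q|+k$. The $\binom kj$ cells with a given $j$ provide at least
$$
\big(w(QE_jI_{k-j})-\delta\big)\,2^{-j}\,Q!\,k!\,N^n
$$
such points.

{\it The cell with $j=k$.} It contains at least $(w(QE_k)-\delta)2^{-k}Q!\,k!\,N^n$ strong minima with last constraint $Y=0$, and $Z>0$ at each of them. Near such a point, $F=0$ consists of two sheets $Y\mp\sqrt{\eps Z}=0$. Each sheet is a small perturbation of $Y=0$, so it carries a strong minimum. This gives two points if $F$ is of type $E$.

On the two sheets, $dF=\mp2\sqrt{\eps Z}\;d(Y\mp\sqrt{\eps Z})$. Hence the two multipliers of $F$ have opposite signs, and we get one point if $F$ is of type $I$.

Add the contributions and let $\delta\to0$. The right hand sides of \eqref{E} and \eqref{I} do not exceed $1$, so the restriction $w\le1$ in the definition of density does not interfere. The last assertion is \eqref{E} for $k=2$.
\end{proof}

\subsection{A system in seven variables}
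Lemma~\ref{double} reduces all patterns to those composed of $E_1$, $E_2$ and $I_1$. Taken separately, the constructions we have for $E_2$ and $I_1$ give density $\frac12$ each, so their product gives $\frac1{32}$ for $E_2^2I_1^3$. Coupling the factors gives seven times more.

\begin{lem}\label{seven}
$w(E_2^2I_1^3)\ge7/32$.
\end{lem}

\begin{proof}
The blocks are $\{x_1,y_1\}$, $\{x_2,y_2\}$, $\{z_1\}$, $\{z_2\}$, $\{z_3\}$. Define monomials $A_k$, $B_k$, $\chi_k$ by
$$
\begin{array}{c|ccc}
k&A_k&B_k&\chi_k\\ \hline
1&y_2^2&y_1^4&-x_1y_1\\
2&1&y_2^6&-x_2y_2\\
3&1&y_1^2y_2^2&-x_1x_2
\end{array}
$$
Let $N$ be even, let $L$ be large in terms of $N$, and let $\tau>0$ be small. Consider the potential
$$
\Phi=(x_1^4x_2^8z_1z_2z_3)^2,
$$
two equations
$$
G_j=\sum_{0\le a,b\le N}\tau^{a^2+ab+b^2}x_j^ay_j^b=0\qquad(j=1,2),
$$
and three inequalities
$$
Z_k=-\chi_k\Big(A_k\sum_{\substack{0\le c\le N\\ c\text{ even}}}\tau^{Lc^2}z_k^c
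+B_k\sum_{\substack{0\le c\le N\\ c\text{ odd}}}\tau^{Lc^2}z_k^c\Big)\ge0\qquad(k=1,2,3).
$$
For any given $\delta$, this is an $(N,\delta)$-system once $N$ is large.

{\it Limit systems.} The function $a^2+ab+b^2$ induces the triangulation of $[0,N]^2$ in which every unit square is cut into a {\it lower} triangle, a translate of $[(0,0),(1,0),(0,1)]$, and an {\it upper} triangle, a translate of $[(1,0),(0,1),(1,1)]$. Choose two triangles $T_1,T_2$ and three integers $c_1,c_2,c_3\in\{0,\dots,N-1\}$. Put $\sigma_k=(-1)^{c_k}$.

Rescale $x_j,y_j$ by powers of $\tau$ so that the terms of $G_j$ of lowest order in $\tau$ are those at the vertices of $T_j$. This multiplies $A_k$ and $B_k$ by powers of $\tau$ with exponents $O(N)$. Since $L$ is large, the order of the term of $Z_k$ containing $z_k^c$ remains a strictly convex function of $c$. So we can rescale $z_k$ in such a way that the terms of lowest order are exactly those with $c=c_k$ and $c=c_k+1$.

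Divide each polynomial by the appropriate power of $\tau$ and let $\tau\to0$. The potential is unchanged. Up to a monomial factor, $G_j$ becomes
$$
1+x_j+y_j\quad(T_j\text{ lower})\qquad\text{or}\qquad1+x_j^{-1}+y_j^{-1}\quad(T_j\text{ upper}),
$$
and $Z_k$ becomes
$$
-\chi_kz_k^{c_k}(A_k+B_kz_k)\quad(\sigma_k=1)\qquad\text{or}\qquad
-\chi_kz_k^{c_k}(B_k+A_kz_k)\quad(\sigma_k=-1).
$$
A strong minimum of this limit system in $(\R\setminus0)^7$ gives one of the original system for small $\tau$. Different choices of the $T_j$ and $c_k$ correspond to different rescalings, and so give different points.

{\it Elimination of the $z_k$.} The monomials $A_k$ and $B_k$ are positive on $(\R\setminus0)^7$. In the region $z_k<0$ use, instead of $z_k$, the coordinate
$$
u_k=\log|z_k|-\sigma_k\log(A_k/B_k).
$$
For both values of $\sigma_k$, the limit of $Z_k$ is the product of $\sigma_k\chi_ku_k$ and a smooth positive function. Also,
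\begin{equation}\label{pot}
\tfrac12\log\Phi=u_1+u_2+u_3+\sum_{j=1}^2\big(\alpha_j\log|x_j|+\beta_j\log|y_j|\big),
\end{equation}
where
$$
\alpha_1=4,\quad\beta_1=-4\sigma_1-2\sigma_3,\qquad
\alpha_2=8,\quad\beta_2=2\sigma_1-6\sigma_2-2\sigma_3 .
$$
Thus the multiplier of $Z_k$ at a critical point is positive if and only if
\begin{equation}\label{signs}
\sign\chi_k=\sigma_k .
\end{equation}

{\it Critical points on the curves.} Let $\alpha\beta(\alpha+\beta)\ne0$. On the line $1+x+y=0$, the function $\alpha\log|x|+\beta\log|y|$ has the critical point
\begin{equation}\label{crit}
x=-\frac{\alpha}{\alpha+\beta},\qquad y=-\frac{\beta}{\alpha+\beta}.
\end{equation}
Its second derivative there, with respect to the parameter $x$, is $-(\alpha+\beta)^3/(\alpha\beta)\ne0$. The map $(x,y)\mapsto(x^{-1},y^{-1})$ takes the line to the curve $1+x^{-1}+y^{-1}=0$. It preserves the quadrants and changes the sign of the function. Therefore exactly one of these two curves carries a nondegenerate minimum, and this minimum lies in the quadrant of the point \eqref{crit}. Its multiplier is nonzero because $(\alpha,\beta)\ne0$.

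Consequently, once $c_1,c_2,c_3$ and two unit squares are given, we can choose triangles $T_1,T_2$ in these squares so that \eqref{pot} has a nondegenerate minimum on the common zero set of the five limit constraints. The signs at this point are found from \eqref{crit}:
$$
\begin{array}{c|rr|cc|c}
\sigma_1\,\sigma_2\,\sigma_3&\beta_1&\beta_2&x_1\,y_1&x_2\,y_2&\chi_1\,\chi_2\,\chi_3\\ \hline
{-}{-}{-}&6&6&{-}{-}&{-}{-}&{-}{-}{-}\\
{-}{-}{+}&2&2&{-}{-}&{-}{-}&{-}{-}{-}\\
{-}{+}{-}&6&-6&{-}{-}&{-}{+}&{-}{+}{-}\\
{-}{+}{+}&2&-10&{-}{-}&{+}{-}&{-}{+}{+}\\
{+}{-}{-}&-2&10&{-}{+}&{-}{-}&{+}{-}{-}\\
{+}{-}{+}&-6&6&{+}{-}&{-}{-}&{+}{-}{+}\\
{+}{+}{-}&-2&-2&{-}{+}&{-}{+}&{+}{+}{-}\\
{+}{+}{+}&-6&-6&{+}{-}&{-}{+}&{+}{+}{+}
\end{array}
$$
In every row $\alpha_j\beta_j(\alpha_j+\beta_j)\ne0$, and \eqref{signs} holds in all the rows except the second. Each row corresponds to $(N/2)^3$ triples $(c_1,c_2,c_3)$, and there are $N^4$ pairs of unit squares. So the system has at least $\frac78N^7$ strong minima. Since $P!=4$ for our pattern, the lemma follows.
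\end{proof}

From now on, $t=0.737$. Note that $t^5<0.2175<7/32$.

\begin{lem}\label{terminal}
If $3b\ge2c$, then $w(E_1^aE_2^bI_1^c)\ge\frac1{16}\,t^{b+c}$.
\end{lem}

\begin{proof}
Write $b+c=5q+s$ with $0\le s\le4$. Then $b\ge\frac25(b+c)\ge2q$. By the last assertion of Lemma~\ref{double}, we may replace $b-2q$ of the symbols $E_2$ by $E_1I_1$. The resulting pattern consists of $q$ copies of $E_2^2I_1^3$, of $s$ copies of $I_1$, and of copies of $E_1$. By Lemmas~\ref{scale} and~\ref{seven}, its density is at least $(7/32)^q2^{-s}\ge t^{b+c}/16$.
\end{proof}

\subsection{The count}
We record the repeated use of Lemma~\ref{double} by polynomials in two variables: $X$ marks $E_2$ and $Y$ marks $I_1$. Put $e_1=1$, $e_2=X$, $i_1=Y$, and
\begin{align*}
e_k&=\frac1{1-2^{1-k}}\sum_{j=1}^{k-1}2^{-j}e_j\,i_{k-j}&&(k\ge3),\\
i_k&=\sum_{j=1}^{k-1}2^{-j}e_j\,i_{k-j}+2^{-k}e_k&&(k\ge2).
\end{align*}
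Thus $i_2=Y/2+X/4$, and $i_k=(1-2^{-k})e_k$ for $k\ge3$. Write $e_k=\sum e_{k,b,c}X^bY^c$. All the coefficients are nonnegative.

A simultaneous induction on $k$ for $E_k$ and $I_k$, using \eqref{E} and \eqref{I}, shows that for every pattern $Q$
\begin{equation}\label{expand}
w(QE_k)\ge\sum_{b,c}e_{k,b,c}\;w\big(QE_1^{k-2b-c}E_2^bI_1^c\big).
\end{equation}
The same induction gives $\deg_Ye_k\le k-2$ and $\deg_Yi_k\le k-1$ for $k\ge2$.

\begin{proof}[Proof of Proposition \ref{one}]
Let $p_k=(4/7)^ke_k(t,t)$. The recursion gives the following values, rounded down to four decimal places:
$$
\begin{array}{c|ccccccc}
k&1&2&3&4&5&6&7\\ \hline
e_k(t,t)&1&0.7370&0.5495&0.4490&0.3815&0.3300&0.2878\\
i_k(t,t)&0.7370&0.5527&0.4808&0.4209&0.3696&0.3248&\\
p_k&0.5714&0.2406&0.1025&0.0478&0.0232&0.0114&0.0057
\end{array}
$$
Hence
\begin{equation}\label{numbers}
S=\sum_{k=1}^7p_k>1.002,\qquad 3p_2>0.72,\qquad 2\sum_{k=3}^7(k-2)p_k<0.69 .
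\end{equation}

Give the triple $(k,b,c)$, where $1\le k\le7$, the probability
$$
S^{-1}(4/7)^k\,t^{b+c}\,e_{k,b,c}.
$$
If $k=1$, then $b=c=0$. If $k=2$, then $b=1$ and $c=0$. If $k\ge3$, then $c\le k-2$. So by \eqref{numbers} the mean of $3b-2c$ is positive.

Take $r$ independent triples $(k_j,b_j,c_j)$. By the law of large numbers, for large $r$ the inequality $3\sum b_j\ge2\sum c_j$ holds with probability at least $\frac12$. Apply \eqref{expand} to each symbol of $E_{k_1}\cdots E_{k_r}$, keep only the terms satisfying this inequality, and estimate them by Lemma~\ref{terminal}. We obtain
$$
\sum_{n=r}^{7r}\Big(\frac47\Big)^nW(n,r)\ \ge\sum_{1\le k_1,\dots,k_r\le7}\Big(\frac47\Big)^{k_1+\dots+k_r}w(E_{k_1}\cdots E_{k_r})\ \ge\ \frac{S^r}{32}.
$$
Since $S>1$, the right hand side exceeds $7r$ for large $r$. Then $W(m,r)>(7/4)^m$ for some $m$. By Lemma~\ref{free}, $M(m,d_0)/d_0^m>(7/8)^m$ for some $d_0$.
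\end{proof}

\begin{remarks}
{\bf 1.} The dimension $m$ given by this proof is large, and so is $n_1$. Proposition~\ref{main} says nothing new about surfaces or threefolds.

{\bf 2.} The constant $7/8$ is not optimal, since the inequalities \eqref{numbers} are strict. One may also try to replace Lemma~\ref{seven} by a system with more curves and more inequalities. Couplings of the kind used here recover the loss caused by the inequalities, but on each curve only one of the two triangles of a unit square contributes a minimum. We do not know how to avoid this second loss.

{\bf 3.} The question left open is whether $\zeta_n^{1/n}\to1$. In other words, {\it is the Smith--Thom bound for the number of components sharp up to a factor subexponential in the dimension?}
\end{remarks}

\end{document}
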